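# Two-dimensional solitons in nonlinear stripes: the borderline profile and an unbounded stability range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-dimensional (2D) solitons in a medium whose attractive cubic nonlinearity has a spatially varying coefficient $K$. If $K(x)$ is a stripe that is convex as a function of $x^2$, every positive soliton is exponentially unstable, at every frequency. If the top of the stripe is flatter than a parabola, stable solitons exist for every norm between the threshold of the ground-state family and the Townes norm. Thus $\exp(-|x|^m)$ stabilizes solitons exactly when $m>2$, and sharp edges are neither necessary nor sufficient. A double box supports stable asymmetric solitons at every separation. For a single-humped profile, the norm varies by a factor of at most $3/2$ along a stable branch. Tapering removes this restriction: we construct a bounded, localized, purely attractive modulation with one continuous branch of stable solitons whose norm grows to infinity. All results are proved analytically.

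## I. Introduction and model

In a uniform Kerr medium, the fundamental 2D solitons all have the Townes norm $N_T\approx5.85$, and the critical collapse makes them unstable. A spatial modulation of the Kerr coefficient can remove this instability. This has been found for periodic quasi-1D modulations, in a very small parameter region [2], and for nonlinear circles and their arrays [3,4].

Hung, Ziń, Trippenbach and Malomed [1] treated isolated stripes by the variational approximation and simulations. They found no stable solitons in a Gaussian stripe, stable ones with $5.645\le N\le5.85$ in a rectangular stripe, and symmetry breaking in a double stripe. Two rules have been drawn from these studies. Stabilization is attributed to sharp edges [1,5,6], and the interval of stable norms is expected to be narrow [1].

The closest rigorous results concern solitons much narrower than the modulation. Fibich and Wang [7] showed that a smooth radial modulation can stabilize such solitons, depending on its fourth derivative at the center. Liu, Wang and Wang [8] proved complementary instability results. Lin, Wei and Yao [9] treated narrow solitons at nondegenerate critical points of smooth coefficients. Coefficients growing like a power of the radius have been studied in the radial setting [10]. These results do not cover broad solitons or discontinuous stripes.

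Our aim is to determine which stripes stabilize solitons, without assuming narrowness, and how large the stable range can be. The model is that of Ref. [1], with its coefficient $g$ written as $-K$:

$$
i\psi_t=-\tfrac12\Delta\psi-K|\psi|^2\psi,\qquad 0\le K\le1. \tag{1}
$$

We call $K$ a *stripe* if it depends only on $x$, is nonzero on a set of positive measure, and tends to zero as $|x|\to\infty$. Put

$$
N=\int|\psi|^2,\qquad T=\int|\nabla\psi|^2,\qquad P=\int K|\psi|^4,\qquad H=\tfrac12(T-P).
$$

Equation (1) is locally well posed in $H^1(\mathbb R^2)$ and conserves $N$ and $H$ [11].

A *soliton* is a solution $e^{i\omega t/2}\phi$ with $\omega>0$ and $0<\phi\in H^1$. Its chemical potential is $-\omega/2$, and

$$
-\Delta\phi+\omega\phi=2K\phi^3,\qquad T+\omega N=2P. \tag{2}
$$

By standard elliptic estimates, $\phi$ lies in an exponentially weighted $H^2$ space.

Let $Q$ be the Townes soliton, the positive radial solution for $K=\omega=1$. We use the following known facts [11–13]. It has $N=T=P=N_T$ and decays like $r^{-1/2}e^{-r}$. The operator $-\Delta+1-6Q^2$ has one negative eigenvalue, and its kernel is spanned by $Q_x$ and $Q_y$. Finally,

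$$
\int|\psi|^4\le \frac{NT}{N_T}\le\frac{(T+\omega N)^2}{4\omega N_T}. \tag{3}
$$

In particular, solutions with $N<N_T$ are global.

Sections II and III treat Gaussian-type and flat-top stripes, and Section IV the double box. Section V bounds the stable range. Section VI constructs the unbounded branch, and Section VII concludes.

## II. Stripes of the Gaussian type

### A. The stability criterion

A small perturbation $\phi\to\phi+a+ib$ obeys $2a_t=L_-b$ and $2b_t=-L_+a$, where

$$
L_-=-\Delta+\omega-2K\phi^2,\qquad L_+=-\Delta+\omega-6K\phi^2 .
$$

The soliton is *spectrally stable* if this system has no eigenvalue with positive real part. Since $L_-\phi=0$ and $\phi>0$, the operator $L_-$ is positive definite on $\phi^\perp$. We recall the variational form of the Vakhitov–Kolokolov (VK) criterion [14].

**Lemma 1.** *A soliton is spectrally stable if and only if $\langle L_+w,w\rangle\ge0$ for all $w\in H^1$ orthogonal to $\phi$. Otherwise there is a real eigenvalue $\gamma>0$ with*

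$$
-4\gamma^2=\min_{0\ne w\perp\phi}\frac{\langle L_+w,w\rangle}{\langle L_-^{-1}w,w\rangle}. \tag{4}
$$

*Proof.* An eigenmode with eigenvalue $\gamma\ne0$ has $0\neq a\perp\phi$ and $\langle L_+a,a\rangle=-4\gamma^2\langle L_-^{-1}a,a\rangle$. So nonnegativity of $L_+$ on $\phi^\perp$ makes $\gamma$ imaginary.

Conversely, suppose the infimum in (4) is negative, and normalize the denominator to 1. Then $\|w\|_2^2\le\langle L_-w,w\rangle^{1/2}\le C\|w\|_{H^1}$, so minimizing sequences are bounded in $H^1$. The potential term is weakly continuous, so a minimizer $a$ exists. It satisfies $L_+a=-4\gamma^2L_-^{-1}a+c\phi$. Together with $b=2\gamma L_-^{-1}a-c\phi/(2\gamma)$, it is the required mode. ∎

### B. Instability at all frequencies

**Theorem 1.** *Let $K$ be a stripe for which $u\mapsto K(\sqrt u)$ and $u\mapsto K(-\sqrt u)$ are convex on $(0,\infty)$. Then every soliton has $N>N_T$ and is exponentially unstable. For $K=e^{-x^2}$, its growth rate satisfies*

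$$
\gamma^2\ge \frac{2\int x^4e^{-x^2}\phi^4}{\int r^2\phi^2}. \tag{5}
$$

*Proof.* We use the dilation test, as in Ref. [15]. The point is that the Hamiltonian is concave in the square of the dilation factor. Put $\phi_s(\mathbf r)=\sqrt s\,\phi(\sqrt s\,\mathbf r)$, which has the same norm as $\phi$, and let $E(s)=H(\phi_s)$. Then

$$
2E(s)=sT-\int sK(x/\sqrt s)\,\phi^4. \tag{6}
$$

A bounded convex function that decays at infinity is a positive superposition of linear ramps. Hence there are positive measures $\lambda_\pm$ on $(0,\infty)$, each of mass at most 1 and not both zero, such that

$$
sK(\pm x/\sqrt s)=\int (s-x^2/\ell^2)_+\,d\lambda_\pm(\ell),\qquad x>0. \tag{7}
$$

Let $n(x)=\int\phi^4dy$. This function is positive, continuous and exponentially decaying. Differentiation of (6) gives

$$
2E'(s)=T-\sum_\pm\int d\lambda_\pm(\ell)\int_0^{\ell\sqrt s}n(\pm x)\,dx,
$$

$$
E''(1)=-\frac B4,\qquad B=\sum_\pm\int\ell\,n(\pm\ell)\,d\lambda_\pm(\ell)>0 .
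$$

The soliton is a critical point of $H+\omega N/2$, so $E'(1)=0$. Therefore $T<\int\phi^4$, and (3) gives $N>N_T$.

Next let $w=\phi+\mathbf r\cdot\nabla\phi$, which is orthogonal to $\phi$. In $H^1$ we have $\phi_s=\phi+\frac12(s-1)w+o(s-1)$. The Hessian of $H+\omega N/2$ on real functions is $L_+$, so

$$
\langle L_+w,w\rangle=4E''(1)=-B .
$$

The identity $L_-(r^2\phi)=-4w$ gives $\langle L_-^{-1}w,w\rangle=\frac14\int r^2\phi^2$. Lemma 1 now yields $\gamma^2\ge B/\int r^2\phi^2$.

For smooth $K$, differentiating (6) directly gives $B=\frac12\int(x^2K''-xK')\phi^4$. This proves (5). ∎

Theorem 1 also covers the half-Gaussian, equal to $e^{-x^2}$ for $x>0$ and zero for $x<0$. This profile has a jump of full height at its maximum, yet none of its solitons is stable. Lemma 2 below shows that these solitons exist at every frequency.

## III. Box-shaped and other flat-top stripes

### A. Ground states

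For a stripe $K$, define

$$
A(\omega)=\inf_{\psi\in H^1,\ P(\psi)>0}\frac{(T+\omega N)^2}{8P},\qquad D(\omega)=A(\omega)-\tfrac12\omega N_T. \tag{8}
$$

By (3), $D\ge0$. A *ground state* is a minimizer normalized by $P=2A(\omega)$.

**Lemma 2.**

*(a) A minimizing sequence with $P\to2A(\omega)$ has a subsequence that converges in $H^1$, after shifts in $y$, to a ground state. Ground states are solitons multiplied by constant phases.*

*(b) $A$ is continuous and strictly increasing, and $D>0$.*

*(c) If $P(\psi)=2A(\omega)$, then $H(\psi)+\frac12\omega N(\psi)\ge A(\omega)$. Equality holds for ground states.*

*(d) If $\phi$ is a ground state at $\omega_0$, then*

$$
A(\omega)\le A(\omega_0)+\tfrac12N(\phi)(\omega-\omega_0)+O\big((\omega-\omega_0)^2\big).
$$

*Proof.* (a) The sequence $\psi_n$ is bounded in $H^1$. Since $K$ decays, a fixed strip $|x|<L$ carries at least half of $P$. Cut it into rectangles $R_j$ of unit length in $y$. The Sobolev inequality on each rectangle gives

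$$
\sum_j\int_{R_j}K|\psi_n|^4\le C\|\psi_n\|_{H^1}^2\,\sup_j\Big(\int_{R_j}K|\psi_n|^4\Big)^{1/2}.
$$

After shifts in $y$, a subsequence therefore has a weak limit $\phi$ with $p=P(\phi)/(2A)\in(0,1]$.

Both $T+\omega N$ and $P$ split asymptotically between $\phi$ and $\psi_n-\phi$, the latter by the Brezis–Lieb lemma [16]. Applying (8) to the two parts gives $1\ge\sqrt p+\sqrt{1-p}$. Thus $p=1$, and the convergence is strong.

The Euler–Lagrange equation is the stationary equation. The function $|\phi|$ is also a minimizer, and it is positive by the maximum principle. Both $\phi$ and $|\phi|$ lie in the one-dimensional kernel of $L_-$, so the phase is constant.

(b) The function $\sqrt A$ is an infimum of affine functions of $\omega$, hence concave and continuous. Strict monotonicity follows from attainment. So does $D>0$, because a ground state has $P<\int|\phi|^4$.

(c) By (8), $T+\omega N\ge4A$ when $P=2A$.

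(d) Use $\phi$ as a trial function in (8). ∎

### B. Stable solitons

Let $N_*$ be the infimum of the norms of all ground states, over all frequencies. A set is *orbitally stable* if solutions starting sufficiently close to it in $H^1$ remain arbitrarily close to it for all time.

**Theorem 2.** *Let $K$ be a stripe.*

*(i) For every $N\in(N_*,N_T)$ there is a nonempty, orbitally stable set $\mathcal M_N$ of ground states with norm $N$, compact up to shifts in $y$. Each member is a local minimizer of $H$ at fixed norm and is spectrally stable.*

*(ii) If $1-K(x)=o\big((x-x_0)^2\big)$ at some point $x_0$, then $N_*<N_T$.*

*Proof.* We combine Shatah's use of the least action [17] with the compactness argument of Cazenave and Lions [18]. The relation between least action and energy is also studied in Ref. [19].

For $N<N_T$ put

$$
e(\omega)=A(\omega)-\tfrac12\omega N=D(\omega)+\tfrac12\omega(N_T-N).
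$$

This function tends to infinity with $\omega$. We first prove the conclusions of (i) under the assumption

$$
e(\omega')<e(\omega_1)\quad\text{for some }\omega'>\omega_1>0. \tag{9}
$$

Under (9), the minimum $e_0$ of $e$ on $[\omega_1,\infty)$ is attained on a compact set $\Omega\subset(\omega_1,\omega_2)$, where $\omega_2$ is large and $e(\omega_1),e(\omega_2)>e_0$. Let $\mathcal M_N$ consist of all ground states with frequencies in $\Omega$. Since these frequencies are interior minima, Lemma 2(d) forces every member to have norm $N$. Every member therefore has $H=e_0$. Compactness follows from Lemma 2(a,b).

Whenever $2A(\omega_1)\le P(\psi)\le2A(\omega_2)$, define $\omega[\psi]$ by $P(\psi)=2A(\omega[\psi])$. Lemma 2(c) gives

$$
H(\psi)\ge e(\omega[\psi])-\tfrac12\omega_2\,|N(\psi)-N|. \tag{10}
$$

Hence the members of $\mathcal M_N$ are local minimizers at fixed norm. Their second variation is nonnegative, so they are spectrally stable by Lemma 1.

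Now take solutions $\psi_n$ whose initial distances from $\mathcal M_N$ tend to zero. Their Hamiltonians tend to $e_0$ and their norms to $N$. For large $n$, inequality (10) prevents the continuous function $\omega[\psi_n(t)]$ from reaching $\omega_1$ or $\omega_2$.

For any times $t_n$, the same inequality shows that a subsequence of $\omega[\psi_n(t_n)]$ converges to some $\bar\omega\in\Omega$. Along this subsequence,

$$
P\to2A(\bar\omega),\qquad T+\bar\omega N=2H+P+\bar\omega N\to4A(\bar\omega).
$$

By Lemma 2(a), the distance of $\psi_n(t_n)$ from $\mathcal M_N$ tends to zero along a further subsequence. This proves orbital stability.

If $N>N_*$, some ground state, of frequency $\omega_1$, has norm below $N$. Lemma 2(d) then gives (9), which proves (i).

For (ii), let $k=\sqrt\omega$ and insert $kQ(k(x-x_0),ky)$ in (8). This gives

$$
A(\omega)\le\frac{\omega N_T^2}{2(N_T-\delta_k)},\qquad \delta_k=\int\big[1-K(x_0+x/k)\big]Q^4 .
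$$

By dominated convergence, $k^2\delta_k\to0$. Thus

$$
D(\omega)\to0\quad\text{as }\omega\to\infty. \tag{11}
$$

Since $D(1)>0$, condition (9) holds with $\omega_1=1$ for all $N<N_T$ close to $N_T$. Ground states with these norms exist, so $N_*<N_T$. ∎

The rectangular stripe satisfies (ii). Its stable norms therefore fill the whole interval from the ground-state threshold to $N_T$. This accounts for the form of the interval found numerically in Ref. [1].

### C. The borderline profile

**Corollary 1.** *Let $f$ be convex, with $f(0)=1$, $f(\infty)=0$ and finite $f'(0)$. For $m>0$, the stripe $K=f(|x|^m)$ supports spectrally stable solitons if and only if $m>2$.*

*Proof.* The function $f$ is nonincreasing. For $m\le2$, the function $f(u^{m/2})$ is therefore convex, and Theorem 1 applies. For $m>2$, Theorem 2 applies. ∎

The Gaussian is thus exactly the borderline member of the family $\exp(-|x|^m)$. The analytic profile $\exp(-x^4)$ is already stabilizing.

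On the unstable side, ground states also collapse.

**Proposition 1.** *Assume the hypothesis of Theorem 1, and let $K\in C^1$ have a bounded derivative. If $\phi$ is a ground state and $s>1$, the solution starting from $\phi_s$ blows up in finite time.*

*Proof.* We follow the scheme of Berestycki and Cazenave [20]. By (7), $E_\psi(\sigma)=H(\psi_\sigma)$ is concave in $\sigma$ for every $\psi\in H^1$.

Since $E'(1)=0$ and $E''(1)<0$, the initial state satisfies

$$
H+\tfrac12\omega N=A(\omega)-c,\qquad P>2A(\omega),
$$

with $c>0$. By the conservation laws and Lemma 2(c), both relations persist.

At each time, choose $\sigma<1$ with $P(\psi_\sigma)=2A(\omega)$. Lemma 2(c) gives $E_\psi(\sigma)\ge E_\psi(1)+c$. Concavity then implies $E_\psi'(1)\le-c$. The virial identity [21] reads

$$
\frac{d^2}{dt^2}\int r^2|\psi|^2=2T-\int(2K-xK')|\psi|^4=4E_\psi'(1)\le-4c .
$$

This is incompatible with global existence. ∎

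## IV. The double-box stripe

Let $K=1$ for $d-1\le|x|\le d+1$ and $K=0$ elsewhere. As in Ref. [1], the asymmetry $\nu$ is the difference of the norms in the two half-planes, divided by $N$.

**Corollary 2.** *For every $d>1$, stable solitons exist for all $N$ in the nonempty interval $(N_*,N_T)$. For $N$ close to $N_T$, the set $\mathcal M_N$ can be chosen to consist of two mirror-image parts, each orbitally stable. On these parts, $|\nu|\to1$ as $N\uparrow N_T$.*

*Proof.* The first claim is Theorem 2. For the rest, take $\omega_1=1$ in its proof. By (11), $e_0\to0$ as $N\uparrow N_T$. Hence $D\to0$ on $\Omega$, and the frequencies $\omega=k^2$ in $\Omega$ tend to infinity.

For positive $\phi\in\mathcal M_N$, put $u(\mathbf r)=k^{-1}\phi(\mathbf r/k)$. Then

$$
\int(|\nabla u|^2+u^2)=\frac{4A}\omega\to2N_T,\qquad \int K(x/k)u^4=\frac{2A}\omega\to N_T .
$$

Inequality (3) now shows that $\int[1-K(x/k)]u^4\to0$, and that $u$ is a minimizing sequence for (8) with $K=\omega=1$. Such sequences converge in $H^1$, after translations, to $Q$ [11,13].

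It follows that the center of $\phi$ lies inside one box, at a distance much larger than $1/k$ from its edges. Thus $|\nu|\to1$. The parts with $\nu>0$ and $\nu<0$ are at a positive distance from each other. By continuity of the flow, each is stable separately. ∎

## V. The width of the stability interval

In this section $K$ may depend on both coordinates.

**Theorem 3.**

*(i) For any $0\le K\le1$, every spectrally stable soliton has $T<2\omega N$ and $N>\frac34N_T$.*

*(ii) Suppose that $K$ is nonincreasing along every ray from the origin. Along any $C^1$ family $\omega\mapsto\phi_\omega\in H^1$ of spectrally stable solitons, defined on an interval, $\sup N\le\frac32\inf N$.*

Part (ii) covers all single-humped stripes, as well as nonlinear circles.

*Proof.* (i) Rescale so that $\omega=1$. Let $G=(1-\Delta)^{-1}$ and $\rho=2K\phi^3\ge0$, so that $\phi=G\rho$. Put $m_j=\langle\rho,G^j\rho\rangle$. Then $m_1=T+N$ and $m_2=N$.

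In two dimensions,

$$
-\Delta_{\mathbf p}(1+p^2)^{-1}=8(1+p^2)^{-3}-4(1+p^2)^{-2}.
$$

So the kernel of $8G^3-4G^2$ is $r^2$ times the positive kernel of $G$. Since $\rho\ge0$, this gives $m_3>m_2/2$.

Define

$$
v=G\phi-\frac{m_2}{m_1}\phi,\qquad \delta=m_3-\frac{m_2^2}{m_1}.
$$

Direct calculation gives $\langle v,\rho\rangle=0$ and $\langle v,\phi\rangle=\langle G^{-1}v,v\rangle=\delta$. Also $L_+\phi=-2\rho$ and $L_+\le G^{-1}$. The function $w=v-(\delta/m_2)\phi$ is orthogonal to $\phi$, so Lemma 1 gives

$$
0\le\langle L_+w,w\rangle\le\delta-\frac{2m_1\delta^2}{m_2^2}.
$$

Thus $m_1m_3\le\frac32m_2^2$. Combined with $m_3>m_2/2$, this gives $m_1<3m_2$, that is, $T<2\omega N$. By (2) and (3),

$$
N\ge N_T\,\frac{T+\omega N}{2T}>\tfrac34N_T .
$$

(ii) The integral $\int K(\mathbf r/\sqrt s)\phi^4$ is nondecreasing in $s$. The condition $E'(1)=0$ therefore gives $T\ge P$, and (2) gives $T\ge\omega N$.

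Along the family, the action $S=H+\frac12\omega N=\frac14(T+\omega N)$ satisfies $S'=N/2$. Hence $S\ge\omega S'$, and $S/\omega$ is nonincreasing. For $\omega_2>\omega_1$, part (i) yields

$$
N(\omega_2)\le\frac{2S(\omega_2)}{\omega_2}\le\frac{2S(\omega_1)}{\omega_1}<\tfrac32N(\omega_1).
$$

It remains to check that $N$ is nondecreasing. We have $L_+\partial_\omega\phi=-\phi$. The function $w=\partial_\omega\phi-(N'/2N)\phi$ is orthogonal to $\phi$, and

$$
\langle L_+w,w\rangle=\tfrac12N'-P(N'/N)^2 .
$$

Lemma 1 therefore requires $N'\ge0$. ∎

## VI. Tapered stripes

We now show that a finite stability interval is not a general property of attractive modulations. In polar coordinates, consider

$$
K=r^\varepsilon\,[1+\varepsilon g(\theta)]\,\chi(r). \tag{12}
$$

Here $\chi$ is a smooth cutoff with $0\le\chi\le1$, equal to 1 for $r\le\frac12$ and to 0 for $r\ge1$. The function $g$ will be supported in two opposite narrow sectors, so it describes stripes that converge to the origin.

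The radial factor provides the positive VK slope. The stripes must pin the soliton both across and along the taper.

**Theorem 4.** *There is a smooth function $g$ such that, for all sufficiently small $\varepsilon>0$, the modulation (12) supports a $C^1$ family of solitons $\phi_k$ with $\omega=k^2$, $k\ge1/\varepsilon$. Each soliton is orbitally stable in $H^1$ modulo its phase alone, with no symmetry imposed on the perturbations. The norm is strictly increasing, and uniformly in $k$,*

$$
N(k)=k^\varepsilon\,[N_T+O(\varepsilon)].
$$

Dividing $K$ by $1+\varepsilon\max|g|$ restores $K\le1$ and multiplies all norms by the same factor. Also $\varepsilon^{-\varepsilon}\to1$. Consequently, **for any $\eta>0$, there is one compactly supported profile $0\le K\le1$ with a single stable branch covering every norm $N\ge(1+\eta)N_T$.**

The proof occupies the next three subsections.

### A. Choice of the angular profile

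Write $Q_\zeta(z)=Q(z-\zeta)$ for $z,\zeta\in\mathbb R^2$, and define

$$
p_0(z)=\ln|z|+g(\theta),\qquad U(\zeta)=\int p_0\,Q_\zeta^4\,dz .
$$

We choose $g$ and a point $\zeta_0=(R,0)$ so that

$$
\nabla U(\zeta_0)=0,\qquad \partial_i\partial_jU(\zeta_0)=-\delta_{ij}. \tag{13}
$$

Take $g(\theta)=h(R\sin\theta)$ for $|\theta|\le\pi/2$, and extend it by $g(\theta+\pi)=-g(\theta)$. Here $h$ is smooth, even and supported in $(-R,R)$. By reflection symmetry, $\partial_2U=\partial_1\partial_2U=0$ at $\zeta_0$.

Let $q(\xi)=\int Q^4(\xi,y)\,dy$. Combining each ray with its opposite, the contribution of $g$ to $U$ is

$$
U_g(\zeta)=\int_{-\pi/2}^{\pi/2}g(\theta)\,(\zeta_1\cos\theta+\zeta_2\sin\theta)\;q(\zeta_1\sin\theta-\zeta_2\cos\theta)\,d\theta .
$$

Differentiate at $\zeta_0$ and substitute $\xi=R\sin\theta$. This gives

$$
\partial_1U_g=\frac1R\int h\,(\xi q)'d\xi,\qquad
\partial_1^2U_g=\frac1{R^2}\int h\,(\xi^2q')'d\xi,
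$$

$$
\partial_2^2U_g=\frac1{R^2}\int h\,\big[(R^2-\xi^2)q'\big]'d\xi. \tag{14}
$$

The even functions $(\xi q)'$, $(\xi^2q')'$ and $q''$ are linearly independent on $\mathbb R$. Indeed, a linear relation would integrate to

$$
c_1\xi q+(c_2\xi^2+c_3)q'=0 .
$$

If $c_2\ne0$, then $\ln q=O(\ln\xi)$ at infinity. If $c_2=0$ and $c_3\neq0$, then $\ln q$ is a polynomial in $\xi^2$. Both alternatives contradict $\ln q=-4\xi+O(\ln\xi)$. Hence $c_2=c_3=0$, and then $c_1=0$.

By continuity of the Gram determinant, the three functions remain independent on some finite interval $(-\xi_0,\xi_0)$. Fix any $R>\xi_0$. The three quantities in (14) can then be given arbitrary values by a suitable $h$ supported in this interval. In particular, (13) can be satisfied. Taking $R$ large makes the sectors as narrow as desired.

### B. Construction of the solitons

Put $\phi_k(\mathbf r)=k^{1+\varepsilon/2}u(k\mathbf r)$. Equation (2) becomes

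$$
(1-\Delta)u=2(1+\varepsilon p)u^3, \tag{15}
$$

where $p=p_{\varepsilon,k}$ is defined by

$$
1+\varepsilon p_{\varepsilon,k}=|z|^\varepsilon(1+\varepsilon g)\chi(|z|/k).
$$

The norm is $N=k^\varepsilon\|u\|_2^2$.

Let $X$ and $Y$ be the real spaces $H^2$ and $L^2$, with the function multiplied by the weight $\exp(\frac12\sqrt{1+|z|^2})$. Put $\|p\|_*=\|e^{-|z|}p\|_2$. The operator $1-\Delta:X\to Y$ is invertible, and

$$
\|pu_1u_2u_3\|_Y\le C\|p\|_*\|u_1\|_X\|u_2\|_X\|u_3\|_X .
$$

The cutoff acts only at $|z|\ge k/2$. Hence, uniformly for $k\ge1/\varepsilon$ as $\varepsilon\to0$,

$$
\|p_{\varepsilon,k}-p_0\|_*\to0,\qquad \|k\,\partial_kp_{\varepsilon,k}\|_*\le C\varepsilon^{-1}e^{-k/4}. \tag{16}
$$

We use a Lyapunov–Schmidt argument, in the manner of Ref. [22], with $p$ as an independent parameter. Write $u=Q_\zeta+\varepsilon v$, where $v\in X$ is orthogonal to both components of $\nabla Q_{\zeta_0}$. The map

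$$
\mathcal F(\varepsilon,p,\zeta,v)=\varepsilon^{-1}\big[(1-\Delta)u-2(1+\varepsilon p)u^3\big]\in Y
$$

extends smoothly to $\varepsilon=0$. There it equals $L_\zeta v-2pQ_\zeta^3$, with $L_\zeta=1-\Delta-6Q_\zeta^2$.

The operator $L_\zeta:X\to Y$ is Fredholm of index zero. Its range is the orthogonal complement of the two functions $\partial_{\zeta_j}Q_\zeta$. For all $\zeta$ and $v$,

$$
\langle\mathcal F(0,p_0,\zeta,v),\partial_{\zeta_j}Q_\zeta\rangle=-\tfrac12\partial_jU(\zeta). \tag{17}
$$

By (13), there is therefore a $v_0$ with $\mathcal F(0,p_0,\zeta_0,v_0)=0$. Differentiating (17) at this point gives

$$
\langle\partial_{\zeta_i}\mathcal F,\partial_{\zeta_j}Q_\zeta\rangle=\tfrac12\delta_{ij}. \tag{18}
$$

So the derivative of $\mathcal F$ with respect to $(\zeta,v)$ is invertible. The implicit function theorem gives a smooth solution $(\zeta,v)$ for $(\varepsilon,p)$ near $(0,p_0)$, with bounded derivatives.

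By (16), this solves (15) for all $k\ge1/\varepsilon$ when $\varepsilon$ is small. Moreover, $\|u\|_2^2=N_T+O(\varepsilon)$, and

$$
\frac{d\ln N}{d\ln k}=\varepsilon+O(\varepsilon^{-1}e^{-k/4})>0. \tag{19}
$$

### C. Stability

We work in the variable $z$. Uniformly in $k$, the potential $(1+\varepsilon p)u^2$ differs from $Q_\zeta^2$ by $O(\varepsilon)$ in $L^2$. The corresponding quadratic forms therefore differ by $O(\varepsilon)$ on $H^1$.

The operator $1-\Delta-2Q_\zeta^2$ has the simple isolated lowest eigenvalue 0. So $L_-$ has exactly one eigenvalue near zero, and it is the lowest. Since $L_-u=0$, it follows that $u>0$, $L_-\ge0$, and the kernel of $L_-$ is spanned by $u$.

Let $Z$ be the orthogonal complement of the negative eigenfunction and the kernel of $L_\zeta$. On $Z$ we have $\langle L_+w,w\rangle\ge c\|w\|_{H^1}^2$.

Differentiating $\varepsilon\mathcal F$ with respect to $\zeta_i$ at fixed $v$ gives the exact identity

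$$
L_+\partial_{\zeta_i}Q_\zeta=\varepsilon\,\partial_{\zeta_i}\mathcal F .
$$

Let $f=\sum_i\alpha_i\partial_{\zeta_i}Q_\zeta+w$ with $w\in Z$. By (18) and continuity,

$$
\langle L_+f,f\rangle\ge\tfrac14\varepsilon|\alpha|^2-C\varepsilon|\alpha|\,\|w\|_2+c\|w\|_{H^1}^2 .
$$

For small $\varepsilon$ this is positive unless $f=0$. Thus $L_+$ is positive on a subspace of codimension one. Since $\langle L_+u,u\rangle<0$, it has exactly one negative eigenvalue and no kernel. The essential spectrum of $L_\pm$ is $[1,\infty)$.

We now apply the theorem of Grillakis, Shatah and Strauss [23]. It gives orbital stability on a $C^1$ family under the following conditions:

- the Hessian $\mathrm{diag}(L_+,L_-)$ has exactly one negative eigenvalue;
- its kernel is spanned by the phase mode;
- the rest of its spectrum is positive and bounded away from zero;
- $dN/d\omega>0$.

The first three have just been verified, and the last is (19). This proves Theorem 4. ∎

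As $k$ grows, the soliton narrows and moves toward the vertex, at a distance of approximately $R/k$. The local Kerr coefficient there is of order $k^{-\varepsilon}$, which allows the norm to grow without collapse.

## VII. Conclusions

Stabilization by a stripe is governed by its shape as a function of $x^2$. Convexity destabilizes every positive soliton. A top flatter than a parabola produces stable solitons throughout the interval from the ground-state threshold to the Townes norm. These statements prove the Gaussian and rectangular findings of Ref. [1], extend them to broad classes of profiles, and locate the borderline at $m=2$.

Stable branches in single-humped profiles span a factor of at most $3/2$ in norm. A tapered modulation supports an infinite range, whereas the rectangular stripe of Ref. [1] spans a factor of about $1.04$.

The analysis concerns positive solitons. The orbital stability in Theorem 2 is that of a set, although each member is spectrally stable, and we have not computed $N_*$ for the box. The tapered modulation is weak, so its norm grows slowly with frequency. It remains open whether a straight stripe with several humps can support a continuous stable branch of unbounded norm.
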